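# Gaussian feedback capacity beyond rational spectra: closed forms, finite-order codes and sharp convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Elia showed that the feedback capacity of a Gaussian channel with rational noise spectrum is the limit of a sequence of finite convex programs. We remove the rationality assumption and find the exact rate of convergence, both for analytic spectra and over Hölder classes. We solve the limiting problem in closed form for an infinite-dimensional class of spectra, which includes fractional Gaussian noise of every Hurst index. We prove that a Schalkwijk–Kailath scheme of finite order achieves capacity whenever the spectral factor is quasi-analytic. This threshold is sharp: in every non-quasi-analytic class, Kim's assertion that the feedback-independent input can be removed at an optimum is false.

## 1. Introduction

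### 1.1 Setting

The channel output at time $n$ is $U_n+W_n$. The encoder has noiseless feedback and average power $P>0$. The noise $W$ is stationary Gaussian, with even spectral density $S\in L^1$ and $\log S\in L^1$. Write $S=|H|^2$, where $H(z)=\sum_{n\ge0}h_nz^n$ is outer and $h_0>0$.

Logarithms are natural. Unmarked integrals are over the unit circle $\mathbb T$ with measure $d\theta/2\pi$. Let $L$ be the real Hilbert space of $L^2$ functions with real Fourier coefficients. Let $\Pi_+$ be the projection onto $L_+=\overline{\operatorname{span}}\{z^n:n\ge1\}$. Filters, polynomials and elements of the Hardy space $\mathcal H^2$ have real coefficients. We use standard Hardy space theory [6] freely. Put $K=\|H\|+\sqrt P$.

Kim [8, Theorem 3.2] proved that the feedback capacity is

$$C=\sup\Big\{\tfrac12\int\log\frac{V+|1+Q|^2S}{S}:\ V\ge0,\ Q\text{ strictly causal},\ \int (V+|Q|^2S)\le P\Big\}.\tag{1}$$

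Here $V$ is the spectrum of the feedback-independent part of the input. Substitute $X=QH$, $Y=H+X$ and $t=(V+|Y|^2)^{1/2}$. The rate and power become

$$J(t)=\int\log t-\log h_0,\qquad \operatorname{pow}(t,X)=\int V+\|X\|^2=\|t\|^2-\|H\|^2-2\langle H,X\rangle .$$

As checked in Section 2,

$$C=\max\{J(t):\ X\in L_+,\ t\text{ even},\ t\ge|H+X|,\ \operatorname{pow}(t,X)\le P\}.\tag{2}$$

The word *optimizer* refers to (2).

When $1/S\in L^1$, the Li–Elia upper bounds are

$$C_N=\sup\Big\{\int\log|1+Q|:\ \int|Q|^2S\le P,\ \hat Q(-n)=0\text{ for }0\le n\le N\Big\}.$$

A Blaschke product $b$ of degree $d\ge1$, with real coefficients and $b(0)>0$, defines a Schalkwijk–Kailath (SK) scheme of order $d$ (Section 3). Its rate is $-\log b(0)$ and its power is

$$\mathcal P(b)=\min\{\|X\|^2:\ X\in L_+,\ H+X\in b\mathcal H^2\}.$$

We call the scheme *optimal* if $\mathcal P(b)\le P$ and its rate is $C$.

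### 1.2 Best previous results

* **Computation.** For positive, nonconstant, rational $S$, the main theorem of Li and Elia [10] states that $C_N$ is attained and equals a finite-dimensional convex dual. They obtain $C_N\downarrow C$ without a rate, and observe exponential convergence in an example. For rational spectra, Gattami [7] and Sabag, Kostina and Hassibi [14] give an exact finite convex program, and Liu and Han [11] give polynomial equations.
* **Structure.** Kim [8, Corollary 4.4] asserted that $V$ can be removed at a maximizer. Derpich and Østergaard [1] found a gap in the proof, which does not affect (1). For nonwhite rational spectra, Fay and Sabag [5] proved that $V=0$ and that a finite-order SK scheme is optimal. For general spectra, Su, Xu and Han [17] proved that imposing $V=0$ does not change the supremum in (1), and that nonwhite noise has at most one maximizer. Their result that maximizers have $V=0$ is again for rational spectra.
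* **Closed forms.** Kim [8] solved ARMA(1,1) noise, where a first-order scheme is optimal. Interleaved AR(1) noise is solved in [16, 17]. Su, Han and Shamai [16] use it to disprove a corrected form of Butman's conjecture that first order suffices for all autoregressive noise.

### 1.3 New results

Define $\chi(r)=\operatorname{arsinh}(r/2)+\frac r4(\sqrt{r^2+4}-r)$ for $r\ge0$. Then $\chi(0)=0$ and $\chi'(r)=\frac12(\sqrt{r^2+4}-r)\in(0,1]$. Put

$$D(\sigma,G)=\log\frac{\sigma}{h_0}-\frac12+\frac{P+\|G\|^2}{2\sigma^2}+\int\chi\Big(\frac{|\bar H-G|}{\sigma}\Big).$$

**Theorem 1 (duality with error bounds).**

(a) $C=\min\{D(\sigma,G):\sigma>0,\ G\in\mathcal H^2\}$, and the minimizer $(\sigma,G)$ is unique.

(b) Suppose $1/S\in L^1$. Then $C_N$ is attained and equals the minimum of $D(\sigma',p/H)$ over $\sigma'>0$ and polynomials $p$ of degree at most $N$. Moreover, $\delta_N:=\min_{\deg p\le N}\|G-p/H\|$ tends to $0$, and

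$$\frac{P}{16K^4}\,\delta_N^2\le C_N-C\le\frac{\delta_N}{\sqrt P}.$$

The substitution $\sigma'^2=1/(2\lambda)$, $p=-\sigma'^2\sum_{n=0}^N\eta_nz^n$ turns the program in (b) into that of [10]. The next three theorems are the main results.

**Theorem 2 (closed form).** Suppose the noise is nonwhite and one of the following holds with a sign $\varepsilon\in\{\pm1\}$.

1. $H$ maps the unit disc conformally onto a convex domain, and $\varepsilon=\operatorname{sgn}h_1$.
2. $h_n=\varepsilon\int_{-1}^1x^{n-1}d\nu(x)$ for all $n\ge1$, with $\nu$ a finite positive measure.
3. The autocovariances satisfy $\hat S(n)=\varepsilon\int_{-1}^1x^{n-1}d\rho(x)$ for all $n\ge1$, with $\rho$ a finite positive measure.

Then for every $P>0$ a first-order SK scheme is optimal, and $C=-\log\alpha$, where $\alpha$ is the unique root in $(0,1)$ of

$$P\alpha^2=(1-\alpha^2)\,H(-\varepsilon\alpha)^2.\tag{3}$$

This covers ARMA(1,1) noise, fractional Gaussian noise, and sums of white noise and independent AR(1) processes with positive coefficients. It also covers fractionally integrated noise $S=|1-z|^{-2\delta}$ with $-1\le\delta<\frac12$, for which (3) reads

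$$P\alpha^2=(1-\alpha^2)(1+\alpha\operatorname{sgn}\delta)^{-2\delta}.$$

To my knowledge, no closed form was previously known for any non-rational spectrum.

Call $\omega:[0,\infty)\to[0,\infty)$ a *weight* if it is increasing and concave, $\omega(0)=0$, and $x\omega'(x)$ increases to $\infty$. Let $A_\omega$ be the space of functions with

$$\|f\|_\omega=\sum_n|\hat f(n)|e^{\omega(|n|)}<\infty.$$

**Theorem 3 (sharp threshold for finite order).** Let $\omega$ be a weight.

(a) Suppose $\int_1^\infty\omega(x)x^{-2}dx=\infty$ and $H\in A_\omega$ is nonconstant. Then for every $P$ the optimizer has $V=0$, the function $X$ is rational, and an SK scheme of finite order is optimal.

(b) Suppose $\int_1^\infty\omega(x)x^{-2}dx<\infty$. For all $P>0$ and $\eta\in(0,1)$ there is a nonwhite noise with $\|H-1\|_\omega<\eta$ whose unique optimizer has $\int V>(1-\eta)P$. For this noise no pair with $V=0$ attains (1), and no SK scheme of finite order is optimal.

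With $\omega(x)=cx$, part (a) covers every nonconstant real-analytic spectrum, with zeros allowed. Part (b) shows that the statement of [8, Corollary 4.4] fails, even for positive $C^\infty$ spectra.

**Theorem 4 (rates).**

(a) Let $S$ be positive, real-analytic and nonconstant. Then the Taylor series of $HG$ has radius of convergence $\varrho\in(1,\infty]$, and

$$\limsup_{N\to\infty}(C_N-C)^{1/N}=\varrho^{-2}.$$

If $H$ is entire and $Q$ is the optimal filter, then $\varrho$ is the least modulus of a zero of $1+Q$ in $|z|>1$, or $\infty$ if there is none.

(b) Fix $P$, a noninteger $s>0$, and $B>1$. Then for $N\ge1$,

$$\sup\{C_N-C:\ \|S\|_{C^s}\le B,\ S\ge1/B\}\asymp N^{-s}.$$

(c) For any spectrum and $d\ge1$, put $\tau_d=(\sum_{n\ge d}h_n^2)^{1/2}$. If $8K\tau_d\le P$, some SK scheme of order at most $d$ and power at most $P$ has rate at least $C-4K\tau_d/P$.

For the MA(2) example of [10], the filter reported there gives $\varrho^{-2}\approx0.035$.

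## 2. Duality

We first check that (1) and (2) have the same supremum. Every pair in (1) gives a pair in (2). Conversely, take a feasible $(V,X)$ and replace it by

$$\big((1-\eta)V+\eta(1-\eta)|X|^2+\eta P/2,\ (1-\eta)X\big).$$

The new power is below $P$, and the new output spectrum is at least $(1-\eta)t^2$. The new $V$ is bounded below, so the rate is continuous in $X\in L^2$. By Beurling's theorem, the functions $QH$ with $Q$ a strictly causal polynomial are dense in $L_+$. Letting $\eta\to0$ proves the claim.

Put $\ell(u)=\frac12(u^2-1)-\log u$ and $\Psi(r)=\frac12|r|^2+\chi(|r|)$. For $u>0$ and $y,r\in\mathbb C$ with $|y|\le u$, define

$$\Gamma(u,y,r)=\ell(u)+\Psi(r)-\operatorname{Re}(\bar ry).$$

**Lemma 5.** We have

$$\Gamma(u,y,r)\ge\tfrac1{16}\min(1,u^2)\,|r-(1-u^{-2})y|^2.$$

Moreover, $\Gamma=0$ if and only if $u=\max(1,|y|)$ and $r=(1-u^{-2})y$.

*Proof.* Let $v=\max(1,|y|)$ and $\Phi(y)=\ell(v)$. The function $\Phi$ is convex on $\mathbb R^2$, and its gradient $(1-v^{-2})y$ is 2-Lipschitz. Its Legendre transform is $\Psi$, the supremum being attained at modulus $(|r|+\sqrt{|r|^2+4})/2$. Write $\Gamma=\Gamma_1+\Gamma_2$, where

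$$\Gamma_1=\ell(u)-\ell(v),\qquad \Gamma_2=\Phi(y)+\Psi(r)-\operatorname{Re}(\bar ry).$$

Since $\ell''\ge1$ and $\ell'(v)(u-v)\ge0$, we have $\Gamma_1\ge\frac12(u-v)^2$. Testing the Legendre supremum at $y+\frac12(r-\nabla\Phi(y))$ gives $\Gamma_2\ge\frac14|r-\nabla\Phi(y)|^2$. Also $\Gamma_2=0$ when $r=\nabla\Phi(y)$. This proves the equality statement.

Finally, $|y|\le\min(u,v)$ and $v\ge1$ give $|u^{-2}-v^{-2}||y|\le2|u-v|/u$. Hence $|r-(1-u^{-2})y|^2\le8\Gamma_2+16\Gamma_1/u^2$. ∎

For a closed subspace $M\subset L$, let $C(M)$ be the value of (2) with $M$ in place of $L_+$. For $M=L_+$, the conditions in the next lemma are a form of the optimality conditions in [8, 11].

**Lemma 6.** $C(M)$ is attained and equals $\min\{D(\sigma,G):\sigma>0,\ \bar G\in M^\perp\}$. Feasible pairs $(t,X)$ and $(\sigma,G)$ are both optimal if and only if

$$\operatorname{pow}(t,X)=P,\qquad t=\max(\sigma,|Y|),\qquad \sigma^2Y/t^2=X+\bar G.\tag{4}$$

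In that case $\sqrt P\le\sigma\le K$.

*Proof.* Let $R=H-\bar G$. Since $X\perp\bar G$,

$$\|R\|^2-2\langle R,Y\rangle=\|G\|^2-\|H\|^2-2\langle H,X\rangle.$$

Therefore, whenever $J(t)>-\infty$,

$$D(\sigma,G)-J(t)=\frac{P-\operatorname{pow}(t,X)}{2\sigma^2}+\int\Gamma\Big(\frac t\sigma,\frac Y\sigma,\frac R\sigma\Big).\tag{5}$$

By Lemma 5, $D\ge J$, with equality exactly under (4). It remains to produce a solution of (4).

The feasible set is closed and convex in $L^2\times L^2$. It is bounded, because $\|X\|^2\le P$ and $\|t\|\le K$. The functional $J$ is concave, and it is upper semicontinuous by Fatou's lemma applied to $t-\log t$. By weak compactness a maximizer $(t,X)$ exists.

The pair $(|H|,0)$ has power $0<P$ and finite rate, so Slater's condition holds. Hence for some $\lambda\ge0$ the maximizer also maximizes $J-\lambda\operatorname{pow}$ without the power constraint, and $\lambda(P-\operatorname{pow})=0$. Since $J$ alone is unbounded, $\lambda>0$. Write $\lambda=1/(2\sigma^2)$.

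Up to a constant, the Lagrangian is $\langle H,X\rangle/\sigma^2-\int\ell(t/\sigma)$. Maximizing pointwise in $t$ gives $t=\max(\sigma,|Y|)$. Thus $X$ maximizes $\langle H,X\rangle/\sigma^2-\int\Phi((H+X)/\sigma)$ over $M$. Differentiating gives $H-(1-\sigma^2/t^2)Y\in M^\perp$. Calling this function $\bar G$ yields (4).

Finally, $\sigma\le\|t\|\le K$. Since $X$ is the projection of $\sigma^2Y/t^2$ onto $M$,

$$P\le\int\big(V+\sigma^4|Y|^2/t^4\big)\le\sigma^2.\qquad∎$$

From now on, $(t,X)$ and $(\sigma,G)$ denote optimal pairs for $M=L_+$, and $R=H-\bar G$.

**Proof of Theorem 1.** Lemma 6 gives the formula in (a). Take any $\sigma'>0$ and $G'\in\mathcal H^2$, and put $\kappa=\sigma'^2/\sigma^2$. By (4),

$$(H-\bar G')-(1-\sigma'^2/t^2)Y=(\kappa\bar G-\bar G')+(\kappa-1)X,$$

and the two terms on the right are orthogonal. Since $t\ge\sigma$, identity (5) and Lemma 5 give

$$D(\sigma',G')-C\ \ge\ \frac{\|\kappa G-G'\|^2+(\kappa-1)^2\|X\|^2}{16\,\sigma'^2\max(1,\kappa)}.\tag{6}$$

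Suppose $(\sigma',G')$ is also a minimizer. If $X\ne0$, then (6) gives $\kappa=1$. If $X=0$, then $t>|Y|$ on a set of positive measure, where (4) gives $\sigma=t=\sigma'$. In both cases (6) gives $G'=G$.

For (b), note that $1/H$ is an outer function in $\mathcal H^2$. Define $M_N$ by $M_N^\perp=\{\overline{p/H}:\deg p\le N\}$. Then $C_N$ is the problem $C(M_N)$ with the extra requirement $V=0$.

This requirement costs nothing. Take an optimizer $(t_*,X_*)$ for $M_N$, and write $Y_*=H+X_*=\frac12(Y_1+Y_2)$ with $Y_i\in L$ and $|Y_i|=t_*$. Apply Lyapunov's convexity theorem on the upper semicircle. It gives a symmetric set $E$ such that $Y'=Y_11_E+Y_21_{E^c}$ has the same inner products as $Y_*$ with the finite-dimensional space $M_N^\perp+\mathbb RH$. Then $(t_*,Y'-H)$ is optimal and has $V=0$. So $C_N=C(M_N)$ is attained, and Lemma 6 gives its dual.

For the upper bound, let $G'$ be the orthogonal projection of $G$ onto $\{p/H:\deg p\le N\}$. Since $\|G'\|\le\|G\|$ and $\chi$ is 1-Lipschitz,

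$$C_N-C\le D(\sigma,G')-D(\sigma,G)\le\delta_N/\sigma\le\delta_N/\sqrt P.$$

For the lower bound, apply (6) to a dual minimizer at level $N$. Then $\|\kappa G-G'\|\ge\kappa\delta_N$, and $\sigma,\sigma'\in[\sqrt P,K]$. Hence

$$C_N-C\ge\frac{\min(1,\kappa)\,\delta_N^2}{16\sigma^2}\ge\frac{P\,\delta_N^2}{16K^4}.$$

Beurling's theorem for $1/H$ gives $\delta_N\to0$. ∎

We record two consequences of (4). Put $w=t^2-\sigma^2\ge0$. Then $R=wY/t^2$. Since $t=|Y|$ wherever $w>0$, we get $w=\bar YR=\bar YH-\overline{YG}$. Thus

$$\hat w(n)=\widehat{\bar YH}(n)=\sum_{j\ge0}\hat Y(j)\,h_{n+j}\qquad(n\ge1).\tag{7}$$

Second, for nonwhite noise $\Pi_+R=H-h_0\ne0$, so $R\not\equiv0$ and $w\not\equiv0$. On the set $\{R\neq0\}$, the equation $R=(1-\sigma^2/|Y|^2)Y$ with $|Y|>\sigma$ determines $Y$. An $\mathcal H^2$ function is determined by its values on a set of positive measure. So **the optimizer is unique for nonwhite noise** (compare [17]).

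## 3. SK schemes for arbitrary spectra

The construction follows the principle of [15, 4, 8]. We give a proof because our noise need not have a state-space model.

**Lemma 7.** If $\mathcal P(b)\le P$, the scheme below achieves every rate below $-\log b(0)$, with doubly exponentially small maximal error probability.

*Proof.* Let $a_1,\dots,a_d$ be the zeros of $b$, and put $p(z)=\prod_i(1-z/a_i)=\sum_kp_kz^k$. The message selects $(s_1,\dots,s_d)\in[0,1]^d$. Extend this sequence by the recursion $\sum_kp_ks_{n-k}=0$.

For $n>d$, let $F_n=1+\sum_{k=1}^{n-1}q_{n,k}z^k$ minimize $\|(F_n-1)H\|$ among polynomials of this form divisible by $p$. For $n\le d$, put $q_{n,k}=0$. Transmit

$$U_n=s_n+\sum_{k=1}^{n-1}q_{n,k}(s_{n-k}+W_{n-k}).$$

By induction, both terminals know $s_n+W_n$ after time $n$.

For $n>d$ the $s$-terms cancel, so $\mathbb EU_n^2=\|(F_n-1)H\|^2$. Since $b\mathcal H^2=p\mathcal H^2$, Beurling's theorem shows that this tends to $\mathcal P(b)$. Thus $n$ uses cost at most $nP+o(n)$. Appending $o(n)$ silent uses meets the power constraint.

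Let $A$ be the companion matrix of the recursion. Its eigenvalues are $1/a_i$. Fix $\eta>0$ with $e^\eta\max|a_i|<1$, and take as messages the points of the lattice $e^{\eta n}A^{-(n-d)}\mathbb Z^d$ in $[0,1]^d$. The diameter of its fundamental cell tends to zero, so there are $(1+o(1))\,b(0)^{-(n-d)}e^{-d\eta n}$ messages.

The last $d$ terms of $s$ determine the message and are integer multiples of $e^{\eta n}$. Rounding recovers them with error probability at most $2d\exp(-e^{2\eta n}/(8\|H\|^2))$. Since $\eta$ can be arbitrarily small, the lemma follows. ∎

Two observations link these schemes to (2).

* **(S1)** Suppose an optimizer has $V=0$ and $Y=bO$, with $O$ outer, $O(0)>0$, and $b$ a finite Blaschke product. Then $\mathcal P(b)\le P$ and $C=\log(O(0)/h_0)=-\log b(0)$. So $b$ is optimal.
* **(S2)** Suppose $b$ is optimal, and let $X$ attain $\mathcal P(b)$. Jensen's inequality gives $J(|H+X|)\ge-\log b(0)=C$. So there is an optimizer with $V=0$.

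## 4. Proof of Theorem 2

### Step 1: a geometric inequality

We claim that in cases 1 and 2, for all $a\in(-1,1)$ and $|z|<1$,

$$2\varepsilon\operatorname{Re}\frac{(1-az)(H(z)-H(a))}{z-a}\ \ge\ \varepsilon(1-a^2)H'(a)\ >0.\tag{8}$$

The Marx–Strohhäcker theorem [12] states that a convex univalent function $f$ on the disc, with $f(0)=0$ and $f'(0)=1$, satisfies $\operatorname{Re}(f(\zeta)/\zeta)>\frac12$.

In case 1, $H'$ is real and nonzero on $(-1,1)$, so it has sign $\varepsilon$ there. Apply the theorem to

$$f(\zeta)=\frac{H\big(\frac{\zeta+a}{1+a\zeta}\big)-H(a)}{(1-a^2)H'(a)}\qquad\text{at }\ \zeta=\frac{z-a}{1-az}.$$

This gives (8).

In case 2, $H=h_0+\varepsilon\int\frac{z}{1-xz}\,d\nu(x)$ with $\nu\neq0$. Each map $z/(1-xz)$ sends the disc onto a disc or a half-plane, so it satisfies (8) with sign $+1$. Both sides of (8) are linear in $H$ and vanish on constants. Integrating against $\nu$ proves the claim.

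### Step 2: inequality (8) gives the optimizer

By (8), $H(-\varepsilon\alpha)$ is positive and decreasing in $\alpha$. So $(\alpha^{-2}-1)H(-\varepsilon\alpha)^2$ decreases strictly from $\infty$ to $0$, and (3) has a unique root. Put $a=-\varepsilon\alpha$ and define the candidate

$$X=-\frac{H(a)}a\,\frac{(1-a^2)z}{1-az},\qquad E(z)=-\frac{a(1-az)(H(z)-H(a))}{H(a)(z-a)}.$$

By (3), $\|X\|^2=P$. Direct substitution gives

$$Y=H+X=\frac{H(a)}a\,\frac{a-z}{1-az}\,\big(1+E(z)\big).$$

Inequality (8) says that $2\operatorname{Re}E\ge E(a)>0$. Hence $1+E$ is outer with bounded reciprocal, and

$$|1+E|^2\ge1+2\operatorname{Re}E\ge1+E(a).$$

Set $\sigma^2=(1+E(a))H(a)^2/a^2$ and $t=|Y|$. Then $t\ge\sigma$ almost everywhere on $\mathbb T$, so the first two conditions in (4) hold.

The third condition requires $\sigma^2/Y-\bar X\in\mathcal H^2$. On $\mathbb T$,

$$\frac{\sigma^2}Y-\bar X=\frac{H(a)}{a(a-z)}\left[(1-az)\frac{1+E(a)}{1+E(z)}-(1-a^2)\right].$$

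The bracket is bounded and analytic in the disc, and it vanishes at $z=a$. So the whole expression is bounded and analytic. By Lemma 6 the candidate is optimal. By (S1), $C=-\log\alpha$ and a first-order scheme is optimal.

### Step 3: case 3 implies case 2

For completely monotone covariances, implications of this kind appear in work of Okabe and Inoue on reflection positivity. We give a direct proof from the integral representation of Pick functions [3].

Put $k_x(y)=\dfrac{y-2x}{1-xy+x^2}$. Then

$$k_x(2\cos\theta)=2\operatorname{Re}\frac{e^{i\theta}}{1-xe^{i\theta}},\qquad \operatorname{Im}k_x(y)=\frac{(1-x^2)\operatorname{Im}y}{|1-xy+x^2|^2}.$$

The measure $\rho$ is nonzero, and it has no atoms at $\pm1$ because $\hat S(n)\to0$. Abel summation gives $S=f(2\cos\theta)$ almost everywhere, where

$$f=\hat S(0)+\varepsilon\int k_x\,d\rho(x).$$

The function $f$ is analytic off $(-\infty,-2]\cup[2,\infty)$, and $\varepsilon f$ maps the upper half-plane into itself. On $(-2,2)$ it is nonnegative and strictly monotone, hence positive.

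Thus $\varepsilon\log f$ is real on $(-2,2)$ and has imaginary part in $(0,\pi)$ on the upper half-plane. Its Pick representation is therefore

$$\varepsilon\log f(y)=c+\int_{|v|\ge2}\Big(\frac1{v-y}-\frac1v\Big)\xi(v)\,dv,\qquad 0\le\xi\le1.$$

Under the substitution $v=x+1/x$ with $0<|x|<1$,

$$\Big(\frac1{v-y}-\frac1v\Big)|dv|=\big(k_x(y)-k_x(0)\big)\,|dx|.$$

Hence $\log S=c'+2\varepsilon\operatorname{Re}\Lambda$ on $\mathbb T$, where

$$\Lambda(z)=\int_{-1}^1\frac{z}{1-xz}\,\xi(x+1/x)\,dx.$$

The Taylor coefficients of $\Lambda$ are $O(1/n)$. So $\Lambda\in\mathcal H^2$, and $H=h_0e^{\varepsilon\Lambda}$.

For $\operatorname{Im}\zeta>0$, the number $\Lambda(1/\zeta)=\int_{-1}^1\xi(x+1/x)\,dx/(\zeta-x)$ has imaginary part in $[-\pi,0]$. Consequently $m(\zeta)=\varepsilon h_0(e^{\varepsilon\Lambda(1/\zeta)}-1)$ has nonpositive imaginary part there. Also $m$ is analytic off $[-1,1]$, real on the rest of the real axis, and zero at infinity. Therefore $m(\zeta)=\int_{-1}^1d\nu(x)/(\zeta-x)$ for a finite positive measure $\nu$. Expanding at infinity gives case 2. ∎

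### The examples

* For ARMA(1,1) noise, $H$ is a Möbius map, so case 1 applies.
* For $H=(1-z)^{-\delta}$ with $-1\le\delta<\frac12$ and $\delta\ne0$, we have $\operatorname{Re}(1+zH''/H')=1+(1+\delta)\operatorname{Re}\frac z{1-z}>0$. This is the standard criterion for case 1.
* For the sums of AR(1) processes, $\hat S(n)=\sum_ic_ix_i^n$ for $n\ge1$, with $c_i,x_i>0$. This is case 3.
* For fractional Gaussian noise with unit variance and Hurst index $\gamma/2\in(0,1)$, and for $n\ge1$,
$$\hat S(n)=\frac{\gamma(\gamma-1)}2\int_{-1}^1(1-|v|)(n+v)^{\gamma-2}\,dv.$$
Here $(n+v)^{\gamma-2}$ is a positive constant times $\int_0^\infty e^{-(n+v)u}u^{1-\gamma}du$. Setting $x=e^{-u}$ gives case 3 with $\varepsilon=\operatorname{sgn}(\gamma-1)$. The case $\gamma=1$ is white noise.

## 5. Proof of Theorem 3

A weight is subadditive and satisfies $\omega(x)/\log x\to\infty$. So $A_\omega\subset C^\infty$ is a Banach algebra on which conjugation and $\Pi_+$ are bounded. We use two classical facts.

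* If $\int_1^\infty\omega(x)x^{-2}dx<\infty$, then $A_\omega$ contains nonzero functions supported in any given arc (Beurling–Domar [2]).
* If the integral diverges, a nonzero $f\in A_\omega$ has no zero of infinite order.

The second fact is the Denjoy–Carleman theorem in Ostrowski's form [9, Ch. IV]. That theorem gives the conclusion when $\|f^{(k)}\|_\infty\le cM_k$ and $\int_1^\infty r^{-2}\log\sup_k(r^k/M_k)\,dr=\infty$. Here we may take $M_k=\sup_{x\ge1}x^ke^{-\omega(x)}$, and the choice $k=\lfloor r\omega'(r)\rfloor$ gives $r^k/M_k\ge e^{\omega(r)}/r$.

**Part (a).** By (7), for $n\ge1$,

$$|\hat w(n)|\le\|Y\|\sum_{m\ge n}|h_m|\le K\|H\|_\omega\,e^{-\omega(n)}.$$

Since $w$ is real, $w\in A_{\omega/2}$. We saw that $w\not\equiv0$. So $w$ is smooth and has finitely many zeros, each of finite order. As $V=0$ wherever $w>0$, we get $V=0$ almost everywhere.

Now $|Y|=t=(\sigma^2+w)^{1/2}$ is smooth and positive. So the outer function $O$ with modulus $t$ is smooth and zero-free on $\mathbb T$, and $b=Y/O$ is inner.

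Next we show that $R$ is smooth. Its Fourier coefficients of positive index are the $h_n$, which decay rapidly. Since $R=(w/t^2)Y$, those of negative index are

$$\hat R(-n)=\sum_{j\ge0}\hat Y(j)\,\widehat{(w/t^2)}(-n-j).$$

These also decay rapidly, because $w/t^2$ is smooth.

The identity $|R|=w/t$ shows that $R$ vanishes at each zero of $w$ to the same finite order. Hence $Y=t^2R/w$ is smooth on $\mathbb T$. An inner function with continuous boundary values is a finite Blaschke product. So $b$ is finite, and (S1) shows that it is optimal.

Finally, (4) gives $\bar X=\sigma^2/Y-G$. Thus $\bar X$ is the sum of the principal parts of $\sigma^2/Y$ at the zeros of $b$, and $X$ is rational. ∎

**Part (b).** We choose the optimizer first and solve for the noise. Put $\sigma=\sqrt{1+P}$.

Choose even, nonnegative, nonzero $f_1,f_2\in A_\omega$ with disjoint supports, such that $\int f_2=1$ and

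$$\sigma^2\int(1-\sigma^{-2f_2})>(1-\eta)P.\tag{9}$$

To obtain $f_2$, convolve the indicator of a symmetric arc of almost full length with a narrow, even, nonnegative bump in $A_\omega$, and normalize. As $f_2\to1$ in measure, the left side of (9) tends to $\sigma^2-1=P$. Take $f_1$ supported in the remaining arc.

For $\tau\ge0$, let $Y_\tau$ be the outer function with $Y_\tau(0)>0$ and $|Y_\tau|=\sigma^{1-f_2}e^{\tau f_1}$. Define

$$t_\tau=\max(\sigma,|Y_\tau|)=\sigma e^{\tau f_1},\qquad X_\tau=\Pi_+(e^{-2\tau f_1}Y_\tau),\qquad H_\tau=Y_\tau-X_\tau.$$

All these functions depend continuously on $\tau$ in $A_\omega$. At $\tau=0$ we have $Y_0(0)=1$, $X_0=Y_0-1$ and $H_0=1$.

For small $\tau>0$ we therefore have $\|H_\tau-1\|_\infty<1$. So $H_\tau$ is the outer factor of a positive spectrum. It is nonconstant: otherwise the argument for (7) would make $t_\tau$ constant.

Let $P_\tau$ be the power of $(t_\tau,X_\tau)$ for this noise. Then $P_\tau\to\sigma^2-1=P$. By construction, (4) holds at power $P_\tau$, so $(t_\tau,X_\tau)$ is the unique optimizer. Its feedback-independent part is

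$$V=t_\tau^2-|Y_\tau|^2=\sigma^2(1-\sigma^{-2f_2}).$$

Multiply $H_\tau$, $X_\tau$ and $t_\tau$ by $\sqrt{P/P_\tau}$, which tends to $1$. For small $\tau$, inequality (9) gives the required example at power $P$. The last sentence of the theorem follows from uniqueness and (S2). ∎

## 6. Proof of Theorem 4

### Part (a)

Here $H$ is analytic and zero-free near the closed disc. By Theorem 3(a), $X$ is rational and $|Y|\ge\sigma$ on $\mathbb T$. Put $g=HG$. By (4),

$$g(z)=\frac{\sigma^2}{1+Q(z)}-H(z)X(1/z)\quad\text{on }\mathbb T,\qquad 1+Q=Y/H.$$

The right side is analytic near $\mathbb T$, so $\varrho>1$. The function $X(1/z)$ is analytic in $|z|\ge1$, which gives the description of $\varrho$ for entire $H$.

Since $S$ is bounded above and below, $\delta_N^2\asymp\sum_{n>N}|\hat g(n)|^2$. Theorem 1(b) then gives $\limsup(C_N-C)^{1/N}\ge\varrho^{-2}$.

For the reverse inequality we must allow for zeros of $R$ on $\mathbb T$, where $\Psi$ is not differentiable. We do this by interpolating at those zeros.

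The function $S-g=H\bar R$ is real-analytic on $\mathbb T$ and not identically zero. Let $q$ be the monic polynomial whose zeros are the zeros of $S-g$ on $\mathbb T$, with multiplicity. It has real coefficients, and $|q|\le c|R|$ on $\mathbb T$.

Write $g=p_0+qg_1$, with $\deg p_0<\deg q$ and $g_1$ analytic in $|z|<\varrho$. Fix $1<\varrho_1<\varrho$. For large $N$, truncating $g_1$ gives a polynomial $p_N$ of degree at most $N$ with $|g-p_N|\le c'\varrho_1^{-N}|q|$ on $\mathbb T$. So $R_N=H-\overline{p_N/H}$ satisfies

$$|R_N-R|\le\eta_N|R|,\qquad \eta_N=O(\varrho_1^{-N}).$$

At almost every point of $\mathbb T$, the function $r\mapsto\Gamma(t/\sigma,Y/\sigma,r)$ has its minimum $0$ at $r_0=R/\sigma\ne0$. Its Hessian is that of $\Psi$, which has norm at most $1+1/|r|$. When $\eta_N\le\frac12$, Taylor's formula and (5) give

$$C_N-C\le\int\Gamma\Big(\frac t\sigma,\frac Y\sigma,\frac{R_N}\sigma\Big)\le\frac{\eta_N^2}2\int\big(|r_0|^2+2|r_0|\big)=O(\varrho_1^{-2N}).$$

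Let $\varrho_1\uparrow\varrho$. ∎

### Part (b): upper bound

Constants here depend only on $s$, $B$ and $P$. By Privalov's theorem on conjugate functions, $\|H\|_{C^s}\le c$.

Let $\Delta_k$, $k\ge0$, be the dyadic de la Vallée Poussin multipliers [13, Appendix 2]. They are supported on the frequencies in $(2^{k-1},2^{k+1})$ and sum to $1$ on positive frequencies. Their norms on $L^p$ are bounded uniformly in $k$ and $1\le p\le\infty$. For real-valued $f$, and for $f\in\mathcal H^2$,

$$\|f\|_{C^s}\asymp|\hat f(0)|+\sup_k2^{ks}\|\Delta_kf\|_\infty.$$

Since $\bar Y$ has no positive frequencies, $\Delta_k(\bar Yf)$ is unchanged when we subtract from $f$ a trigonometric polynomial of degree at most $2^{k-1}$. Jackson's theorem therefore gives

$$\|\Delta_k(\bar Yf)\|_p\le c\,2^{-ks}\|t\|_p\|f\|_{C^s},\tag{10}$$

with $c$ independent of $p$.

By (7), $\Delta_k(t^2)=\Delta_k(\bar YH)$. Summing (10) over $k$ gives

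$$\|t\|_{2p}^2\le K^2+c_1\|t\|_p.$$

Starting from $\|t\|_2\le K$, induction gives $\|t\|_p\le K+c_1$ for $p=2,4,8,\dots$. Hence $\|t\|_\infty\le K+c_1$.

Now (10) with $p=\infty$ bounds $t^2$ in $C^s$. Since $t^2\ge P$ and $\sigma\le K$, it follows that $\sigma^2/t^2$ is bounded in $C^s$. By (4), $\Delta_kG=\Delta_k(\bar Y\sigma^2/t^2)$, so (10) bounds $G$ in $C^s$.

Thus $\|HG\|_{C^s}\le c$, and Jackson's theorem gives $\delta_N\le cN^{-s}$. Theorem 1(b) completes the upper bound.

### Part (b): lower bound

Let $n=N+1$, $S=1+2\eta\cos n\theta$ and $x=(1+P)^{-1/2}$. The $O(\eta^2)$ terms below depend only on $P$.

To bound $C$ from above, take $G'=g'/H$, where

$$g'=S-\eta z^{-n}(1+xz^n)^2=1-2\eta x+\eta(1-x^2)z^n.$$

Then $\log h_0=O(\eta^2)$, and

$$\|G'\|^2=1-4\eta x+O(\eta^2),\qquad \int|\bar H-G'|=\eta(1+x^2)+O(\eta^2).$$

Using $\chi(r)\le r$, we obtain

$$C\le D(1/x,G')\le-\log x+\eta x(1-x^2)+O(\eta^2).$$

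To bound $C_N$ from below, take $\tau>1$ and

$$1+Q=\tau\operatorname{sgn}(\cos n\theta-\cos\beta),\qquad \beta=\tfrac\pi2(1+1/\tau).$$

Then $Q$ has mean zero, and all its frequencies are multiples of $n$. So it satisfies the Fourier constraints in $C_N$. Its rate is $\log\tau$ and its power is $\tau^2-1-\frac{8\eta\tau}\pi\cos\frac\pi{2\tau}$. Setting the power equal to $P$ gives $\tau=\frac1x+\frac{4\eta}\pi\cos\frac{\pi x}2+O(\eta^2)$. Therefore

$$C_N-C\ge\eta x\Big[\frac4\pi\cos\frac{\pi x}2-(1-x^2)\Big]-O(\eta^2).$$

The bracket is positive. Indeed, with $y=1-x\in(0,1)$,

$$\frac4\pi\sin\frac{\pi y}2\ge2y-\frac{\pi^2}{12}y^3>2y-y^2=1-x^2.$$

Take $\eta=c_0n^{-s}$ with $c_0$ small. Then $S$ lies in the class and $C_N-C\ge cN^{-s}$. ∎

### Part (c)

This is a quantitative form of the Blaschke approximation used in [17].

Take an optimizer $(t,X)$ and the dual minimizer $(\sigma,G)$ at the reduced power $P'=P-4K\tau_d\ge P/2$. Let $C'>0$ be the capacity at that power. Let $O$ be outer with modulus $t$ and $O(0)>0$. Then $Y/O$ is analytic and bounded by $1$, and its value at $0$ is $e^{-C'}$.

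The Schur algorithm gives a Blaschke product $b$ of degree at most $d$, with real coefficients, whose first $d$ Taylor coefficients agree with those of $Y/O$ [6, Ch. I]. Its rate is $C'$.

The function $Y-bO$ lies in $z^d\mathcal H^2$ and has norm at most $2K$. Hence

$$\mathcal P(b)\le\|bO-H\|^2=P'+2\langle H,Y-bO\rangle\le P'+4K\tau_d=P.$$

Finally, evaluate the dual for power $P$ at $(\sigma,G)$. Since $\sigma^2\ge P'\ge P/2$,

$$C\le C'+\frac{P-P'}{2\sigma^2}\le C'+\frac{4K\tau_d}P.\qquad∎$$

## References

1. M. S. Derpich and J. Østergaard, Comments on "Feedback capacity of stationary Gaussian channels", *IEEE Trans. Inf. Theory*.
2. Y. Domar, Harmonic analysis based on certain commutative Banach algebras, *Acta Math.* 96 (1956).
3. W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation*, Springer, 1974.
4. N. Elia, When Bode meets Shannon: control-oriented feedback communication schemes, *IEEE Trans. Automat. Control* 49 (2004).
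5. D. Fay and O. Sabag, Feedback capacity of stationary Gaussian channels: an optimal Schalkwijk–Kailath scheme, arXiv:2609.12069.
6. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
7. A. Gattami, Feedback capacity of Gaussian channels revisited, arXiv:1511.06866.
8. Y.-H. Kim, Feedback capacity of stationary Gaussian channels, *IEEE Trans. Inf. Theory* 56 (2010).
9. P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.
10. C. Li and N. Elia, Youla coding and computation of Gaussian feedback capacity, arXiv:1801.04190.
11. T. Liu and G. Han, Feedback capacity of stationary Gaussian channels further examined, arXiv:1702.03059.
12. A. Marx, Untersuchungen über schlichte Abbildungen, *Math. Ann.* 107 (1932/33); E. Strohhäcker, Beiträge zur Theorie der schlichten Funktionen, *Math. Z.* 37 (1933).
13. V. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003.
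14. O. Sabag, V. Kostina and B. Hassibi, Feedback capacity of MIMO Gaussian channels, arXiv:2106.01994.
15. J. P. M. Schalkwijk and T. Kailath, A coding scheme for additive noise channels with feedback, I, *IEEE Trans. Inf. Theory* 12 (1966).
16. J. Su, G. Han and S. Shamai, Second-order Schalkwijk–Kailath coding for autoregressive Gaussian channels, arXiv:2601.09329.
17. J. Su, Y. Xu and G. Han, Variational characterization of Gaussian feedback capacity: approximation and attainment, arXiv:2609.15977.
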